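\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\GT}{\mathbb{GT}^{+}}
\newcommand{\lab}{\boldsymbol\la}
\newcommand{\nub}{\boldsymbol\nu}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\MP}{\mathscr{M}}
\newcommand{\prech}{\prec_{\mathsf h}}
\newcommand{\precv}{\prec_{\mathsf v}}
\newcommand{\Qar}{\mathscr{Q}_{\mathrm{row}}[\al]}
\newcommand{\Qac}{\mathscr{Q}_{\mathrm{col}}[\al]}
\newcommand{\Qbr}{\mathscr{Q}_{\mathrm{row}}[\hat\be]}
\newcommand{\Qbc}{\mathscr{Q}_{\mathrm{col}}[\hat\be]}

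\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[$q$-randomized RSK correspondences run backwards]
{$q$-randomized Robinson--Schensted--Knuth correspondences run backwards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Matveev and Petrov that their four
$q$-randomized RSK correspondences (row or column insertion, with
$q$-geometric or Bernoulli input) preserve the class of $q$-Whittaker
processes. We write the weight of one insertion as a product of local factors,
and regroup these factors into the probability of an insertion run backwards.
The theorem then says that the backward probabilities add up to one.

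The gain is largest for the column insertion with $q$-geometric input. Its
original proof uses a strengthened induction and two basic hypergeometric
identities, one of them a triple sum. Here the only summation formula is the
$q$-Chu--Vandermonde identity, and there is no induction on the number of
particles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Applied to a matrix with independent geometric or Bernoulli entries, the
Robinson--Schensted--Knuth (RSK) correspondence samples a Schur process.
Fomin's growth diagrams \cite{Fomin} reduce this fact to a statement about one
square. Fix the partitions $\la,\rho$ at two opposite corners. Then the third
corner $\mu$ and the matrix entry $V$ determine the fourth corner $\nu$, and
this step can be undone.

When Schur polynomials are replaced by $q$-Whittaker polynomials, the step
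$(\mu,V)\to\nu$ becomes random. Such insertions were found for words by
O'Connell--Pei \cite{OP} and Borodin--Petrov \cite{BP}, and for matrices by
Matveev--Petrov \cite{MP}. The last paper constructs four Markov dynamics on
interlacing arrays. Two of them, $\Qbr$ and $\Qbc$, take Bernoulli input, and
the other two, $\Qar$ and $\Qac$, take $q$-geometric input. We recall their
definitions in \S\ref{sec:beta} and \S\ref{sec:alpha}. The main result of
\cite{MP} describes their action on the $q$-Whittaker processes
$\MP^{\vec a}_{\A}$ of Borodin--Corwin \cite{BC}.

\begin{theorem}[{\cite[Theorems 1.3, 5.2, 5.7, 6.4, 6.11]{MP}}]\label{thm:main}
Let $0<q<1$ and $a_1,\ldots,a_N>0$. Let $\mathscr Q$ be either $\Qbr$ or $\Qbc$
with $\be>0$ and $\B=(\hat\be)$, or else $\Qar$ or $\Qac$ with $0<\al a_j<1$
and $\B=(\al)$. Then $\mathscr Q$ preserves interlacing, satisfies the main
equations of \S\ref{sub:main}, and
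\begin{equation}\label{adding}
\MP^{\vec a}_{\A}\,\mathscr Q=\MP^{\vec a}_{\A\cup\B}
\end{equation}
for every $q$-Whittaker process $\MP^{\vec a}_{\A}$. In particular, after $T$
steps of $\Qar$ or $\Qac$ with parameters $\al_1,\ldots,\al_T$, the zero array
turns into an array with distribution
\[
\prod_{j=1}^N\prod_{t=1}^T(\al_ta_j;q)_\infty\cdot
P_{\la^{(1)}}(a_1)P_{\la^{(2)}/\la^{(1)}}(a_2)\cdots
P_{\la^{(N)}/\la^{(N-1)}}(a_N)\,Q_{\la^{(N)}}(\al_1,\ldots,\al_T).
\]
\end{theorem}

The purpose of this note is to give a short proof of the whole theorem. No
statement proved in \cite{MP} is used. The case $q=0$ follows by letting
$q\searrow0$, since all the sums involved are finite. We do not revisit the
applications to Fredholm determinants and polymers given in \cite{MP}.

\subsection{Column insertion with $q$-geometric input}

Let us describe the argument for the hardest of the four dynamics. Under
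$\Qac$, the move of a particle has three parts: a voluntary jump, a push from
the level below, and a push from a ``stabilization fund''. The proof makes two
observations.

\smallskip
$\bullet$ The three parts act on the gap in front of the particle by commuting
Markov matrices, and the voluntary jumps behave as a second fund. Thus one may
perform all the pushes from below first, reaching an intermediate
configuration $\ka$, and then distribute a single fund from left to right
(Lemma \ref{lem:twostep}).

$\bullet$ Once $\ka$ is fixed, the distribution of the fund is reversible. Read
from right to left, the same local factors describe a fund of the same kind
which recovers $\mu$ from $\nu$. This is the identity \eqref{local}, whose two
sides are equal products and contain no sums.

\subsection{Other dynamics and earlier proofs}

In \cite{MP}, the dynamics $\Qbr$ is treated by a case analysis of groups of
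moving particles, $\Qbc$ by complementation, and $\Qar$ by induction on the
number of particles. For $\Qac$ the induction is applied to a stronger
statement with an extra parameter. It relies on an identity of Krattenthaler
for a triple sum \cite[Proposition 6.12]{MP}, proved through two
${}_3\phi_2$ transformations and a ${}_1\phi_1$ summation. A second identity of
Krattenthaler \cite[Proposition 6.9]{MP} shows that the two kinds of pushes
commute. We know of no other proof for $\Qac$.

The remaining dynamics have been revisited. Pei \cite{Pei} rewrote $\Qar$ as a
symmetric growth rule built from $q$-hypergeometric distributions, and rederived
the $q$-Whittaker measure by local moves. Our treatment of $\Qar$ is a
repackaging of that point of view. Frieden and Schreier-Aigner \cite{FS}
obtained $\Qbr$ and $\Qbc$ as degenerations of a $(q,t)$-correspondence, using
Lagrange interpolation for symmetric polynomials and hook length computations.
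For these two dynamics we need only a table of five local weights, together
with the complementation idea of \cite{MP}.

Proving an identity by pairing forward and backward probabilities is known as
bijectivization, see Bufetov--Matveev \cite{BM} and Bufetov--Petrov
\cite{BuP}. Its relation to RSK is developed in \cite{MuP} and surveyed in
\cite{Pet}. At $q=0$, it is well known that column insertion has a growth rule
with a carrier, see \cite[\S3.2]{vL} and \cite{IMSS}. The $q$-Burge
correspondence of Karp--Thomas \cite{KT} is a different deformation of column
insertion, which has no local growth rule. What we believe to be new here is
the two-step form of $\Qac$ and its reversal.

\subsection{Outline}

In \S\ref{sec:prelim} we fix notation and reduce Theorem \ref{thm:main} to the
main equations. These are verified for Bernoulli input in \S\ref{sec:beta}, and
for $q$-geometric input in \S\ref{sec:alpha}.

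\section{$q$-Whittaker processes and Markov dynamics}\label{sec:prelim}

\subsection{Preliminaries}

Write $(z;p)_m=(1-z)(1-zp)\cdots(1-zp^{m-1})$ and
$\binom nk_p=\frac{(p;p)_n}{(p;p)_k(p;p)_{n-k}}$, with $\binom nk_p=0$ for
$k>n$. Abbreviate $(m)_q:=(q;q)_m$ for $0\le m\le\infty$. A product containing
$1/(m)_q$ with $m<0$ is understood to be zero. We also put $q^\infty=0$ and
$0\cdot\infty=0$.

Let $\GT_j$ be the set of partitions with at most $j$ parts, padded by zeros,
and let $|\la|=\sum_i\la_i$. We write $\mu\prech\la$ if
$\la_{i+1}\le\mu_i\le\la_i$ for all $i$, and $\mu\precv\la$ if
$\la_i-\mu_i\in\{0,1\}$ for all $i$. Set
\begin{gather*}
\psi_{\la/\mu}=\prod_{i\ge1}
\frac{(\la_i-\la_{i+1})_q}{(\la_i-\mu_i)_q(\mu_i-\la_{i+1})_q},\qquad
\phi_{\la/\mu}=\prod_{i\ge1}
\frac{(\mu_i-\mu_{i+1})_q}{(\la_i-\mu_i)_q(\mu_i-\la_{i+1})_q},\\
\psi'_{\la/\mu}=\mathbf 1_{\mu\precv\la}
\prod_{i\colon\la_i=\mu_i,\ \la_{i+1}=\mu_{i+1}+1}(1-q^{\mu_i-\mu_{i+1}}).
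\end{gather*}

\subsection{$q$-Whittaker processes}

The $q$-Whittaker functions $P,Q$ are the Macdonald functions at $t=0$. A
specialization $\A$ with usual parameters $\al_i$, dual parameters $\be_i$ and
Plancherel parameter $\gamma$ (all nonnegative) is defined by
\[
\sum_{n\ge0}Q_{(n)}(\A)z^n=\Pi(z;\A):=
e^{\gamma z}\prod_i\frac{1+\be_iz}{(\al_iz;q)_\infty}.
\]
The union $\A\cup\B$ corresponds to the product $\Pi(z;\A)\Pi(z;\B)$. We write
$(\al)$ or $(\hat\be)$ for the specialization with a single usual or dual
parameter. We need only the following standard facts
\cite[VI.6--VI.7]{Mac}, \cite[\S2--3]{BC}:
\begin{gather}
P_{\la/\mu}(a)=\psi_{\la/\mu}\,a^{|\la|-|\mu|},\qquad
Q_{\la/\mu}(\al)=\phi_{\la/\mu}\,\al^{|\la|-|\mu|},\qquad
Q_{\la/\mu}(\hat\be)=\psi'_{\la/\mu}\,\be^{|\la|-|\mu|},\label{onevar}\\
Q_\nu(\A\cup\B)=\sum_\la Q_\la(\A)\,Q_{\nu/\la}(\B).\label{branching}
\end{gather}
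An \emph{interlacing array} is a sequence
$\lab=(\varnothing=\la^{(0)}\prech\la^{(1)}\prech\cdots\prech\la^{(N)})$, so
that $\la^{(j)}\in\GT_j$. The entries $\la^{(j)}_i$ are called particles, and
$\la^{(j)}_1$ is the rightmost one at level $j$. If all $\al_ia_j<1$, the
\emph{$q$-Whittaker process} is the probability measure
\[
\MP^{\vec a}_{\A}(\lab)=Q_{\la^{(N)}}(\A)
\prod_{j=1}^N\frac{P_{\la^{(j)}/\la^{(j-1)}}(a_j)}{\Pi(a_j;\A)}.
\]

\subsection{Main equations}\label{sub:main}

Each of the four dynamics updates the levels $j=1,\ldots,N$ in turn. Throughout
the paper, $\mu\to\rho$ is the move already made at level $j-1$, and
$\la\to\nu$ is the move at level $j$. (In \cite{MP}, $\mu$ and $\rho$ are
called $\bar\la$ and $\bar\nu$.) We use the conventions
\[
\mu_0=\infty,\qquad \mu_j=\rho_j=0,\qquad \la_{j+1}=\nu_{j+1}=0,
\]
and denote
\[
c_i:=\rho_i-\mu_i,\qquad C:=\prod_{i=1}^j(\la_i-\la_{i+1})_q .
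\]
Level $j$ receives an independent input $V$. In the $(\hat\be)$ case
$V\in\{0,1\}$ has distribution $u^V/(1+u)$ with $u=\be a_j$. In the $(\al)$
case it has the \emph{$q$-geometric distribution}
\[
\mathsf p_u(V)=(u;q)_\infty\frac{u^V}{(V)_q},\qquad V\in\Z_{\ge0},\quad
u=\al a_j.
\]
Given $V$, a rule which does not depend on $u$ produces $\nu$ with some
probability $\K(\mu\to\nu)$. Here we suppress $\la$ and $\rho$, and also $V$,
because every rule obeys
\begin{equation}\label{V}
V=|\nu|+|\mu|-|\la|-|\rho|.
\end{equation}
The transition probability $\U_j(\la\to\nu\mid\mu\to\rho)$ is $\K(\mu\to\nu)$
times the probability of the input \eqref{V}, and
$\mathscr Q(\lab\to\nub)=
\prod_j\U_j(\la^{(j)}\to\nu^{(j)}\mid\la^{(j-1)}\to\nu^{(j-1)})$.

The \emph{main equations} in the $(\hat\be)$ and $(\al)$ cases are,
respectively,
\begin{align}
\sum_{\mu}\psi_{\la/\mu}\,\psi'_{\rho/\mu}\,\K(\mu\to\nu)
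&=\psi_{\nu/\rho}\,\psi'_{\nu/\la},\label{mainbeta}\\
\sum_{\mu}\frac{\psi_{\la/\mu}\,\phi_{\rho/\mu}}{(V)_q}\,\K(\mu\to\nu)
&=\psi_{\nu/\rho}\,\phi_{\nu/\la},\label{mainalpha}
\end{align}
for all $j\ge1$, $\la,\nu\in\GT_j$ and $\rho\in\GT_{j-1}$. Terms in which
\eqref{V} is not a possible input are omitted. These are the equations of
\cite[\S2.5]{MP} with the distribution of $V$ substituted. If a rule preserves
interlacing, both sides vanish unless $\nu$ is related to $\la$ and $\rho$ as
the right-hand side requires. The next step is standard \cite{BP,MP}.

\begin{proposition}\label{prop:reduction}
The main equations imply \eqref{adding}.
\end{proposition}

\begin{proof}
By \eqref{V}, we have $|\nu|-|\rho|=|\la|-|\mu|+V$ and
$|\nu|-|\la|=|\rho|-|\mu|+V$. So by \eqref{onevar} either main equation can be
written as
\[
\sum_\mu P_{\la/\mu}(a_j)\,Q_{\rho/\mu}(\B)\,\U_j(\la\to\nu\mid\mu\to\rho)
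=\frac{P_{\nu/\rho}(a_j)\,Q_{\nu/\la}(\B)}{\Pi(a_j;\B)}.
\]
Apply this for $j=1,\ldots,N$, starting from
$Q_{\varnothing/\varnothing}(\B)=1$. We get
\[
\sum_{\la^{(1)},\ldots,\la^{(N-1)}}\mathscr Q(\lab\to\nub)
\prod_{j=1}^NP_{\la^{(j)}/\la^{(j-1)}}(a_j)
=Q_{\nu^{(N)}/\la^{(N)}}(\B)
\prod_{j=1}^N\frac{P_{\nu^{(j)}/\nu^{(j-1)}}(a_j)}{\Pi(a_j;\B)}.
\]
Multiply by $Q_{\la^{(N)}}(\A)/\prod_j\Pi(a_j;\A)$ and sum over $\la^{(N)}$
using \eqref{branching}.
\end{proof}

The last claim of Theorem \ref{thm:main} follows by iterating \eqref{adding},
since the process with the empty specialization sits on the zero array. It
remains to show that the four rules preserve interlacing and satisfy the main
equations.

\section{Dynamics adding a dual parameter}\label{sec:beta}

In this section $\mu\prech\la$ and $\mu\precv\rho$. Each particle $\la_i$
either stays or moves by one, and we put $d_i:=\nu_i-\la_i$, so $d_{j+1}=0$.

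\subsection{Row insertion dynamics $\Qbr$}

Let
\[
\mathsf f_i=\frac{1-q^{\la_i-\mu_i}}{1-q^{\mu_{i-1}-\mu_i}},\qquad
\mathsf g_i=1-q^{\la_i-\mu_i}.
\]

\begin{definition}[{\cite[\S5.1]{MP}}]\label{def:br}
Cut $\{1,\ldots,j\}$ into blocks after every index $l$ with $c_l=0$. Scan each
block $[k,l]$ independently, in the order $k,k+1,\ldots,l$. The scan stops at
$k<l$ with probability $\mathsf f_k$. On reaching $i$ with $k<i<l$ it stops with
probability $\mathsf g_i$, and on reaching $l$ it stops surely. The particle at
which it stops stays, and the rest of the block moves. As an exception, if
$V=1$ then the whole first block moves.
\end{definition}

(The intervals $[k,l-1]$ are the ``islands'' of \cite{MP}.)

\begin{theorem}\label{thm:br}
The dynamics $\Qbr$ preserves interlacing and satisfies \eqref{mainbeta}.
\end{theorem}

\begin{proof}
Put $e_0=V$ and $e_i=e_{i-1}+c_i-d_i$. Inside a block, $e$ equals $0$ until the
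scan stops, then equals $1$, and returns to $0$ at the last site. Hence every
site has one of the five types in the table below, and $e_j=0$. Call any
sequence of $0$'s and $1$'s with these two properties a \emph{path}. Denote
\[
A_i=\la_i-\mu_i,\quad B_i=\mu_i-\la_{i+1},\qquad
A_i'=\nu_i-\rho_i,\quad B_i'=\rho_i-\nu_{i+1},
\]
and give site $i$ a forward weight $F_i$ and a backward weight $G_i$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cc|c|c}
\text{type}&e_{i-1}&c_i&d_i&e_i&F_i&G_i\\\hline
1&0&0&0&0&1&1\\
2&1&1&1&1&1&1\\
3&1&0&1&0&1&1-q^{A_i'}\\
4&0&1&0&1&1-q^{A_i}&1\\
5&0&1&1&0&q^{A_i}(1-q^{B_{i-1}})^{1-c_{i-1}}&q^{A_i'}(1-q^{B_i'})^{1-d_{i+1}}
\end{array}
\]
Since $B_0=\infty$, the value of $c_0$ is irrelevant. A factor
$1-q^{\mu_{i-1}-\mu_i}=1-q^{A_i+B_{i-1}}$ occurs in $\psi'_{\rho/\mu}$ exactly
when $c_{i-1}=0$ and $c_i=1$, and it clears the denominator of $\mathsf f_i$ or
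$1-\mathsf f_i$. Therefore $\psi'_{\rho/\mu}\K(\mu\to\nu)=\prod_iF_i$.

We claim that for every path
\begin{equation}\label{betarev}
\prod_{i=1}^j\frac{F_i}{(A_i)_q(B_i)_q}
=\prod_{i=1}^j\frac{G_i}{(A'_i)_q(B'_i)_q}.
\end{equation}
We use $(1-q^m)/(m)_q=1/(m-1)_q$, which holds for all $m\in\Z$. The factors
with $A_i$ and $A_i'$ match, because $A_i'-A_i$ is $1$ for type 3, is $-1$ for
type 4, and is $0$ otherwise. For the other factors, note that
$B_i'-B_i=c_i-d_{i+1}$, and that $e_i=0$ whenever $c_i=0$ or $d_{i+1}=0$. So if
$(c_i,d_{i+1})=(0,1)$, site $i+1$ has type 5 and supplies $1-q^{B_i}$ on the
left. If $(c_i,d_{i+1})=(1,0)$, site $i$ has type 5 and supplies $1-q^{B_i'}$
on the right. If $c_i=d_{i+1}$, neither factor is present. This proves
\eqref{betarev}.

For a transition of positive probability the left side of \eqref{betarev} is
positive. Then all $A_i',B_i'\ge0$, that is, $\rho\prech\nu$.

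Now fix $\la,\rho,\nu$, and sum \eqref{betarev} over the paths with the given
$d_i$, setting $\mu_i=\rho_i-c_i$. The left side vanishes unless all
$A_i,B_i\ge0$, which means that $\mu_j=0$ and $\mu\prech\la$. So $C$ times its
sum is the left side of \eqref{mainbeta}. On the right, build the path from
$i=j$ down to $i=1$. The pair $(d_i,e_i)$ determines the type, with $G_i=1$,
unless it equals $(1,0)$. In that case types 3 and 5 have total weight $1$ if
$d_{i+1}=1$, and $1-q^{A_i'+B_i'}=1-q^{\nu_i-\nu_{i+1}}$ if $d_{i+1}=0$. Since
$d_{i+1}=0$ forces $e_i=0$, we obtain
\[
C\sum_{\text{paths}}\prod_{i=1}^jG_i
=C\prod_{i\colon d_i=1,\ d_{i+1}=0}(1-q^{\nu_i-\nu_{i+1}})
=\psi'_{\nu/\la}\prod_{i=1}^j(\nu_i-\nu_{i+1})_q .
\]
The last step uses $\nu_i-\nu_{i+1}=\la_i-\la_{i+1}+d_i-d_{i+1}$. Dividing by
$\prod_i(A_i')_q(B_i')_q$ gives $\psi_{\nu/\rho}\psi'_{\nu/\la}$.
\end{proof}

\subsection{Column insertion dynamics $\Qbc$}

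Let
\[
\mathsf g'_i=1-q^{\mu_{i-1}-\la_i},\qquad
\mathsf f'_i=\frac{\mathsf g_i'}{1-q^{\mu_{i-1}-\mu_i}}\quad(i<j),\qquad
\mathsf f_j'=\mathsf g_j'.
\]

\begin{definition}[{\cite[\S5.4]{MP}}]\label{def:bc}
Cut $\{1,\ldots,j\}$ into blocks after every index $l$ with $c_l=1$. Scan each
block $[k,l]$ independently, in the order $l,l-1,\ldots,k$. The scan stops at
$l>k$ with probability $\mathsf f'_l$. On reaching $i$ with $k<i<l$ it stops
with probability $\mathsf g'_i$, and on reaching $k$ it stops surely. The
particle at which it stops moves, and the rest of the block stays. As an
exception, if $V=0$ then the whole last block stays.
\end{definition}

\begin{theorem}\label{thm:bc}
The dynamics $\Qbc$ preserves interlacing and satisfies \eqref{mainbeta}.
\end{theorem}

\begin{proof}
We use the complementation of \cite[\S5.3]{MP}. Take $L\ge\la_1$, write
$i^*=j+1-i$, and set $V^*=1-V$,
\[
\la^*_{i^*}=L-\la_i,\quad \nu^*_{i^*}=L+1-\nu_i\quad(1\le i\le j),\qquad
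\mu^*_{i^*}=L-\mu_{i-1},\quad \rho^*_{i^*}=L+1-\rho_{i-1}\quad(2\le i\le j).
\]
This preserves the interlacing relations and \eqref{V}. It reverses the order
of the particles and exchanges moving with staying on both levels. The
probabilities $\mathsf f_{i^*},\mathsf g_{i^*}$ of the starred configuration
equal $\mathsf f_i',\mathsf g_i'$. Thus Definition \ref{def:bc} turns into
Definition \ref{def:br}.

The coefficients in \eqref{mainbeta} do not change. Indeed, in
$\psi_{\la/\mu}=\prod_{i<j}\binom{A_i+B_i}{A_i}_q$ the $A$'s and $B$'s are
interchanged, and likewise in $\psi_{\nu/\rho}$. In $\psi'$, a staying particle
followed by a moving one is sent to another such pair at the same distance. So
the claim follows from Theorem \ref{thm:br}.
\end{proof}

\section{Dynamics adding a usual parameter}\label{sec:alpha}

In this section $\mu\prech\la$ and $\mu\prech\rho$.

\subsection{The $q$-deformed Beta-binomial distribution}

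For $0\le s\le c$ let
\[
\Phi_{p,\xi,\eta}(s\mid c)=
\xi^s\,\frac{(\eta/\xi;p)_s\,(\xi;p)_{c-s}}{(\eta;p)_c}\binom cs_p .
\]
The $q$-Chu--Vandermonde identity \cite[\S1.5 and Exercise 1.3]{GR} states that,
whenever these numbers are defined,
\begin{equation}\label{CV}
\sum_{s=0}^c\Phi_{p,\xi,\eta}(s\mid c)=1 .
\end{equation}
Let $a,c$ be nonnegative integers not exceeding $b\le\infty$. From
$(q^a;q^{-1})_m=(a)_q/(a-m)_q$ and $\binom cs_{q^{-1}}=q^{-s(c-s)}\binom cs_q$
we get
\begin{equation}\label{table}
\Phi_{q^{-1},q^a,q^b}(s\mid c)=
\frac{(a)_q(b-a)_q(c)_q(b-c)_q}{(b)_q}\cdot
\frac{q^{s(a-c+s)}}{(s)_q(a-c+s)_q(c-s)_q(b-a-s)_q}.
\end{equation}
This is a probability distribution in $s$. We use it in three forms. The first
is
\[
\pi(z\mid m,n):=\Phi_{q^{-1},q^m,0}(n-z\mid n)
=\frac{q^{(m-z)(n-z)}\,(m)_q(n)_q}{(z)_q(m-z)_q(n-z)_q},
\qquad 0\le z\le\min(m,n).
\]
For $n=\infty$ the last expression gives $\pi(z\mid m,\infty)=\mathbf 1_{z=m}$.

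For the other two, fix $i$, let $l\le\min(\la_i,\rho_i)$ and
$\max(\la_i,\rho_i)\le r\le\infty$, and write $\bar k=\la_i+\rho_i-k$. Set
\begin{gather*}
w_i(r,l)=\frac{(r-l)_q}{(r-\la_i)_q(\la_i-l)_q(r-\rho_i)_q(\rho_i-l)_q},\\
H_i(k\mid r,l)=\frac1{w_i(r,l)}\cdot
\frac{q^{E}}{(k-\la_i)_q(k-\rho_i)_q(r-k)_q(\bar k-l)_q},
\end{gather*}
where $E=(k-\la_i)(k-\rho_i)$ for $H^{\rm row}_i$, and $E=(r-k)(\bar k-l)$ for
$H_i^{\rm col}$. By \eqref{table},
\begin{align}
H_i^{\rm row}(k\mid r,l)
&=\Phi_{q^{-1},q^{\la_i-l},q^{r-l}}(k-\la_i\mid\rho_i-l),\label{Hrow}\\
H_i^{\rm col}(k\mid r,l)
&=\Phi_{q^{-1},q^{\rho_i-l},q^{r-l}}(r-k\mid r-\la_i)
\qquad(r<\infty),\label{Hcol}
\end{align}
while $H_i^{\rm col}(k\mid\infty,l)=\mathbf 1_{\bar k=l}$. So both versions of
$H_i$ are probability distributions in $k$.

\subsection{The intermediate configuration}

We will see that both $(\al)$ dynamics have the following form, with
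$H=H^{\rm row}$ or $H=H^{\rm col}$:
\begin{itemize}
\item sample independent $\ka_i\sim H_i(\cdot\mid\mu_{i-1},\mu_i)$,
$i=1,\ldots,j$;
\item then sample $\nu$ with some probability $\mathscr L(\nu\mid\mu,V,\ka)$.
\end{itemize}
Call $\ka\in\Z^j$ \emph{admissible} if $\ka_i\ge\max(\la_i,\rho_i)$ for all $i$
and $\ka_j=\la_j$. Put $\bar\ka_i=\la_i+\rho_i-\ka_i$ and
\[
x_i=\mu_{i-1}-\ka_i,\quad y_i=\bar\ka_i-\mu_i,\qquad
x_i'=\nu_i-\ka_i,\quad y_i'=\bar\ka_i-\nu_{i+1}.
\]
For admissible $\ka$ we have
\begin{equation}\label{linear}
x_1=\infty,\qquad y_i+x_{i+1}=y_i'+x_{i+1}'\quad(i<j),\qquad y_j=y_j'=0,
\qquad V=\sum_{i=1}^j(x_i'-y_i).
\end{equation}
Let $E_i=E_i'=(\ka_i-\la_i)(\ka_i-\rho_i)$ in the row case, and $E_i=x_iy_i$,
$E_i'=x_i'y_i'$ in the column case.

\begin{lemma}\label{lem:kappa}
Suppose that for all admissible $\ka$ and all $\nu\in\Z^j$,
\begin{equation}\label{fixedkappa}
\sum_\mu\frac{(\infty)_q}{(V)_q}\,\mathscr L(\nu\mid\mu,V,\ka)
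\prod_{i=1}^j\frac{q^{E_i}}{(x_i)_q(y_i)_q}
=\prod_{i=1}^j\frac{q^{E'_i}}{(x'_i)_q(y'_i)_q}.
\end{equation}
Then the dynamics preserves interlacing and satisfies \eqref{mainalpha}.
\end{lemma}

Since $\ka_i\ge\max(\la_i,\rho_i)$ and $\bar\ka_i\le\min(\la_i,\rho_i)$, every
$\mu\in\Z^{j-1}$ with all $x_i,y_i\ge0$ interlaces with $\la$ and $\rho$. So the
sum in \eqref{fixedkappa} may be taken over all integer vectors $\mu$.

\begin{proof}
The distribution $H_j(\cdot\mid r,0)$ sits at $\la_j$ because $\rho_j=0$. Hence
only admissible $\ka$ occur below. If $\nu$ has positive probability, the right
side of \eqref{fixedkappa} is positive for some $\ka$. Then all
$x_i',y_i'\ge0$, so $\la\prech\nu$ and $\rho\prech\nu$.

Regrouping the factors in $\psi$ and $\phi$ gives
\[
\psi_{\la/\mu}\phi_{\rho/\mu}=C\,(\infty)_q\prod_{i=1}^jw_i(\mu_{i-1},\mu_i),
\qquad
\psi_{\nu/\rho}\phi_{\nu/\la}=C\prod_{i=1}^jw_i(\nu_i,\nu_{i+1}).
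\]
Multiply \eqref{fixedkappa} by $C/\prod_i(\ka_i-\la_i)_q(\ka_i-\rho_i)_q$. By
the definition of $H_i$, it becomes
\[
\sum_\mu\frac{\psi_{\la/\mu}\phi_{\rho/\mu}}{(V)_q}\,
\mathscr L(\nu\mid\mu,V,\ka)\prod_{i=1}^jH_i(\ka_i\mid\mu_{i-1},\mu_i)
=\psi_{\nu/\rho}\phi_{\nu/\la}\prod_{i=1}^jH_i(\ka_i\mid\nu_i,\nu_{i+1}).
\]
Summing over $\ka$ gives \eqref{mainalpha}.
\end{proof}

\subsection{Row insertion dynamics $\Qar$}

\begin{definition}[{\cite[\S6.2]{MP}}]
Sample independent
$W_i\sim\Phi_{q^{-1},q^{\la_i-\mu_i},q^{\mu_{i-1}-\mu_i}}(\cdot\mid c_i)$ for
$1\le i\le j$ (so $W_j=0$). Set $\nu_1=\la_1+W_1+V$, and
$\nu_{i+1}=\la_{i+1}+W_{i+1}+c_i-W_i$ for $1\le i<j$.
\end{definition}

\begin{theorem}\label{thm:ar}
The dynamics $\Qar$ preserves interlacing and satisfies \eqref{mainalpha}.
\end{theorem}

\begin{proof}
By \eqref{Hrow}, $\ka_i=\la_i+W_i$ has distribution
$H_i^{\rm row}(\cdot\mid\mu_{i-1},\mu_i)$, and $c_i-W_i=y_i$. So the rule reads
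$x_1'=V$ and $x_{i+1}'=y_i$. Given $\ka$ and $\nu$, exactly one pair $(\mu,V)$
solves these equations, and for it $y_i'=x_{i+1}$ by \eqref{linear}. The factor
$(\infty)_q$ cancels $(x_1)_q$, and the two sides of \eqref{fixedkappa} consist
of the same factors.
\end{proof}

\subsection{Column insertion dynamics $\Qac$. Description}

Let $h_i=\mu_{i-1}-\la_i$ be the gap in front of $\la_i$, and let
$b_i=\mu_{i-1}-\mu_i$. We number the particles from the right, whereas
\cite{MP} numbers the variables $X,Y,Z$ below from the left.

\begin{definition}[{\cite[\S6.4]{MP}}]\label{def:ac}
Start with $u_j=\al a_j$ and with the stabilization fund $S_j=0$. For
$i=j,j-1,\ldots,2$, sample in turn
\begin{itemize}
\item the voluntary jump $X_i\sim\Phi_{q,u_i,0}(\cdot\mid h_i)$;
\item the push from below $Y_i$, such that
$h_i-X_i-Y_i\sim\Phi_{q^{-1},q^{c_i},q^{b_i}}(\cdot\mid h_i-X_i)$;
\item the push from the fund $Z_i\sim\pi(\cdot\mid S_i,\,h_i-X_i-Y_i)$;
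\end{itemize}
and set $u_{i-1}=u_iq^{h_i-X_i}$ and $S_{i-1}=S_i+c_i-Y_i-Z_i$. For $i=1$ take
$X_1\sim\mathsf p_{u_1}$, $Y_1=c_1$ and $Z_1=S_1$. The result is
$\nu_i=\la_i+X_i+Y_i+Z_i$.
\end{definition}

In this description the input is $V=X_1+\cdots+X_j$.

\begin{lemma}\label{lem:twostep}
The input $V$ has distribution $\mathsf p_{\al a_j}$. Given $V$, the output
$\nu$ can be sampled as follows. Take independent
$\ka_i\sim H_i^{\rm col}(\cdot\mid\mu_{i-1},\mu_i)$. Then set $R_j=V$, and for
$i=j,\ldots,1$ let
\begin{equation}\label{carrier}
x_i'\sim\pi(\cdot\mid R_i,x_i),\qquad \nu_i=\ka_i+x_i',\qquad
R_{i-1}=R_i-x_i'+y_i .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Voluntary jumps form a second fund.} Directly from the definitions,
\[
\mathsf p_u(v)\,\pi(x\mid v,h)
=\Phi_{q,u,0}(x\mid h)\,\mathsf p_{uq^{h-x}}(v-x).
\]
Applying this for $i=j,\ldots,2$ shows that the $X_i$ may be sampled by taking
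$V_j=V\sim\mathsf p_{\al a_j}$, and then $X_i\sim\pi(\cdot\mid V_i,h_i)$ and
$V_{i-1}=V_i-X_i$. In particular, $X_1=V_1$.

\emph{The three moves commute.} Fix $i\ge2$, and consider the matrices
$\mathsf M_{c,b}(h,g)=\Phi_{q^{-1},q^c,q^b}(g\mid h)$ indexed by
$0\le h,g\le b_i$, where $b=b_i$ or $b=\infty$. Given $V$ and everything
sampled at the sites $j,\ldots,i+1$, the gap $h_i$ passes to
$\mu_{i-1}-\nu_i$ according to
$\mathsf M_{V_i,\infty}\mathsf M_{c_i,b_i}\mathsf M_{S_i,\infty}$. For
$m\le g\le h$, the definition of $\Phi$ gives
\[
\Phi_{p,\xi,\eta}(g\mid h)\binom gm_p
=\xi^m\frac{(\eta/\xi;p)_m}{(\eta;p)_m}\binom hm_p\,
\Phi_{p,\xi,\eta p^m}(g-m\mid h-m).
\]
Sum over $g$ using \eqref{CV}, with $p=q^{-1}$. We see that the functions
$h\mapsto\binom hm_{q^{-1}}$, $0\le m\le b_i$, are eigenvectors of all our
matrices, and that the eigenvalue of $\mathsf M_{c,\infty}$ is $q^{cm}$. These
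functions form a basis by triangularity. Hence
\begin{equation}\label{commute}
\mathsf M_{V_i,\infty}\,\mathsf M_{c_i,b_i}\,\mathsf M_{S_i,\infty}
=\mathsf M_{c_i,b_i}\,\mathsf M_{V_i+S_i,\infty}.
\end{equation}

By \eqref{Hcol}, the right side of \eqref{commute} is the step that samples
$\ka_i$ and then $x_i'$, with $R_i=V_i+S_i$. In both descriptions this number
equals $V+\sum_{k>i}(c_k-\nu_k+\la_k)$. So the conditional law of $\nu_i$ given
$V,\nu_j,\ldots,\nu_{i+1}$ is the same in both. For $i=1$, both give
$\nu_1=\la_1+c_1+R_1$.
\end{proof}

\begin{remark}
If $1/q$ is a prime power, $\pi(\cdot\mid m,n)$ is the law of the rank of a
uniformly random $m\times n$ matrix over $\mathbb F_{1/q}$. Each factor in
\eqref{commute} then intersects a subspace with an independent random subspace,
which explains why the factors commute. The eigenvector computation is the
familiar method of $q$-binomial moments, that is, counting $m$-dimensional
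subspaces of a kernel.
\end{remark}

\subsection{Column insertion dynamics $\Qac$. Proof}

\begin{theorem}\label{thm:ac}
The dynamics $\Qac$ preserves interlacing and satisfies \eqref{mainalpha}.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:twostep}, we have to check \eqref{fixedkappa} with
$\mathscr L=\prod_i\pi(x_i'\mid R_i,x_i)$. Fix $\ka$ and $\nu$, and hence all
$x_i'$ and $y_i'$. Summing over $\mu$ is then the same as summing over the
$y_i$. By \eqref{linear} and \eqref{carrier}, we have
$R_i=\sum_{k\le i}(x_k'-y_k)$, so $R_0=0$ and $R_j=V$. Put
\[
T_i=R_i-x_i'=R_{i-1}-y_i,\qquad \delta_i=\mu_{i-1}-\nu_i .
\]
Then $x_i=x_i'+\delta_i$ and $y_i'=y_i+\delta_{i+1}$, with $\delta_1=\infty$ and
$\delta_{j+1}=0$.

A term on the left of \eqref{fixedkappa} is nonzero exactly when all of
$x_i',y_i,T_i,\delta_{i+1}$ are nonnegative. (The condition $y_1=T_1=0$ imposed
by $x_1=\infty$ is then automatic, as $y_1+T_1=R_0=0$.) So both sides vanish
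unless all $x_i',y_i'\ge0$, which we now assume. The nonzero terms are then
those with
\begin{equation}\label{range}
0\le y_i\le\min(R_{i-1},y_i'),\qquad i=1,\ldots,j.
\end{equation}

For such a term let $\Gamma_i=\dfrac{q^{\delta_{i+1}R_i}}{(\delta_{i+1})_q(R_i)_q}$,
$0\le i\le j$. Then
\begin{equation}\label{local}
\frac{q^{x_iy_i}}{(x_i)_q(y_i)_q}\,\pi(x_i'\mid R_i,x_i)\;\Gamma_i
=\Gamma_{i-1}\;\frac{q^{x'_iy'_i}}{(x'_i)_q(y'_i)_q}\,
\pi(y_i\mid R_{i-1},y_i').
\end{equation}
Indeed, both sides are equal to
\[
\frac{q^{x_i'y_i+\delta_iR_{i-1}+\delta_{i+1}R_i}}
{(x_i')_q(y_i)_q(T_i)_q(\delta_i)_q(\delta_{i+1})_q},
\]
because $x_iy_i+T_i\delta_i=x_i'y_i+\delta_iR_{i-1}$ and
$x_i'y_i'+T_i\delta_{i+1}=x_i'y_i+\delta_{i+1}R_i$.

Multiply \eqref{local} over $i=1,\ldots,j$. The $\Gamma$'s telescope, and
$\Gamma_0=1/(\infty)_q$, $\Gamma_j=1/(V)_q$. Thus the left side of
\eqref{fixedkappa} equals
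\[
\prod_{i=1}^j\frac{q^{x'_iy'_i}}{(x'_i)_q(y'_i)_q}\cdot
\sum_{y_1,\ldots,y_j}\ \prod_{i=1}^j\pi(y_i\mid R_{i-1},y_i'),
\]
with the sum over the range \eqref{range}. Here $R_{i-1}$ is nonnegative and
depends only on $y_1,\ldots,y_{i-1}$. Summing over $y_j,y_{j-1},\ldots,y_1$ in
this order gives $1$, which proves \eqref{fixedkappa}.
\end{proof}

Theorems \ref{thm:br}, \ref{thm:bc}, \ref{thm:ar} and \ref{thm:ac}, together
with Proposition \ref{prop:reduction}, prove Theorem \ref{thm:main}.

\begin{remark}
The proof also gives the inverse of $\Qac$ explicitly. Given $\nu$, sample
independent $\ka_i\sim H_i^{\rm col}(\cdot\mid\nu_i,\nu_{i+1})$ and set $R_0=0$.
For $i=1,\ldots,j$, take $y_i\sim\pi(\cdot\mid R_{i-1},y_i')$, and put
$\mu_i=\bar\ka_i-y_i$ and $R_i=R_{i-1}-y_i+x_i'$. What is left in the fund at
the end is the input $V=R_j$. This is the rule of Lemma \ref{lem:twostep}
reflected.
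\end{remark}

\end{document}
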